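\documentclass{amsart}
\usepackage{amssymb, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbf{T}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\title[Quantum Steenrod operations of the Springer resolution]{Quantum Steenrod operations of the Springer resolution without shift operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J.\,H.~Lee's theorem that, on $T^*(G/B)$, the equivariant quantum Steenrod operation of a divisor is the $p$-curvature of the quantum connection. The proof applies to every odd prime and makes no use of shift operators. The Steenrod operations of idempotents split the connection into lines, and a degree count shows that it is enough to understand each line to first order.
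\end{abstract}

\maketitle

\section{Background and Results}

\subsection{Context}
In characteristic $p$, the quantum connection has two natural families of covariantly constant endomorphisms. One is the $p$-curvature, which is computed from the connection by algebra. The other consists of the quantum Steenrod operations \cite{Fuk97, Wil20, SW22}, which count holomorphic spheres equivariantly for a rotation of order $p$. Covariant constancy alone does not determine their coefficients in curve classes divisible by $p$.

Lee \cite{Lee25}, with input from Etingof, conjectured that the two families coincide on divisors, and proved this for the Springer resolution. We show that his theorem follows quickly from the general formal properties of the operations and the known formula for the quantum product.

\subsection{Main result}
Let $G$ be a connected complex semisimple group, $B$ a Borel subgroup, and $T \subset B$ a maximal compact torus. The group $\T = T \times S^1$ acts on $X = T^*(G/B)$, with $S^1$ rotating the fibers. For $b \in H^2_\T(X;\Fp)$, let $\Sigma_b$ be the $\T$-equivariant quantum Steenrod operation, and let
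\[
\nabla_b = t\partial_b + b\,\ast, \qquad F_b = \nabla_b^p - t^{p-1}\nabla_b
\]
be the equivariant quantum connection and its $p$-curvature. Here $t$ is the degree $2$ equivariant parameter of $\Z/p$.

\begin{thm}\label{thm:main}
For every odd prime $p$ and every $b \in H^2_\T(X;\Fp)$, we have $\Sigma_b = F_b$.
\end{thm}

This is \cite[Theorem 1.2, Corollary 5.2]{Lee25}, where it is obtained for almost all $p$, under the hypothesis that the analytic and algebraic definitions of shift operators agree. We do not need that hypothesis.

\subsection{Methods}
We take the construction of $\Sigma_b$ as given and quote two results. The first says that the operations $\Sigma_x$ form a covariantly constant action of the quantum cohomology ring which deforms the $p$th power map (Theorem \ref{thm:formal}). The second is the formula of Braverman--Maulik--Okounkov for multiplication by a divisor (Theorem \ref{thm:BMO}).

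Let $h$ be the equivariant parameter of $S^1 \subset \T$. After inverting polynomials in the parameters of $T$ and completing in $h$ and $t$, the proof has three steps.
\begin{enumerate}[label=(\roman*)]
\item Quantum cohomology has a basis of idempotents. Their Steenrod operations split the connection into lines, on each of which $\Sigma_b$ and $F_b$ are scalars.
\item Modulo $(h,t)^{p+1}$, these scalars depend only on a diagonal entry of $b\,\ast$ modulo $h^2$. They agree modulo this ideal, by an identity for the geometric series.
\item The class $(\Sigma_b - F_b)(1)$ restricts at each fixed point to a polynomial of degree $p$. So the congruence is an equality.
\end{enumerate}

Lee's proof constructs shift operators from sections of Hamiltonian fibrations and shows by a degeneration argument that they commute with $\Sigma_b$. It then uses their invertibility and stable envelopes to show that $\Sigma_b - F_b$ is nilpotent, and finishes with a simple spectrum argument. We need no shift operators, stable envelopes or further moduli spaces. The one geometric theorem that we use and he does not is the quantum Cartan relation $\Sigma_x \Sigma_y = \Sigma_{x \ast y}$.

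\subsection{Related work}
The idea of splitting the quantum connection by the Steenrod operations of idempotents comes from the monotone setting, where it is used by Chen \cite{Che24} and Seidel \cite{Sei26a}. Also in that setting, Pomerleano--Seidel \cite[Proposition 1.7]{PS26} prove Lee's conjecture for the first Chern class, refining an argument of Seidel \cite[Proposition 3.3]{Che24}. They show that the difference of the two operators kills $1$ for degree reasons, as we do in step (iii). Their Novikov variable has positive degree, whereas ours have degree zero. Step (ii) is what makes a degree argument possible here, and it is the new point of this paper.

Expanding in $h$ and bounding degrees is also part of the arguments of Lee and of Etingof--Varchenko \cite{EV24}, who compute the spectrum of the $p$-curvature by means of shift operators. We do not use their computation.

Lee's conjecture was proved for Calabi--Yau threefolds in \cite{BLP26}, and in an abstract field-theoretic framework in \cite{Sei26b}. Rezchikov \cite{Rez26} has now proved it for semipositive symplectic manifolds, by constructing a line bundle on the Uhlenbeck compactification of the space of spheres and applying a gluing theorem. That method is much more general than ours and needs considerably more analysis. His theorem is stated without a torus action on the target, so it does not formally contain Theorem \ref{thm:main}.

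\subsection{Organization of the paper}
Section \ref{sec:qst} collects the properties of $\Sigma_x$. Section \ref{sec:pcurv} computes the connection to first order and treats $p$-curvature in rank one. Section \ref{sec:proof} proves Theorem \ref{thm:main}.

\section{Quantum Steenrod operations}\label{sec:qst}
This section fixes notation, recalls the formal properties of the operations, and extends them to a completed coefficient ring.

\subsection{Notation}
Throughout, $p$ is an odd prime. Write $H^*_\T(\mathrm{pt};\Fp) = \Fp[\lambda,h]$, where $\lambda = (\lambda_1,\dots,\lambda_r)$ is a basis of the characters of $T$. Let $\Lambda$ be the Novikov ring over $\Fp$, with monomials $q^A$, $A \in H_2(X;\Z)$. Since $c_1(X)=0$, it lies in degree zero. In particular the usual degreewise completions in $\lambda, h, t$ are just polynomial rings. Put
\[
R = \Lambda[\lambda,h], \qquad Q = H^*_\T(X;\Lambda).
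\]
Then $Q$ is a finite free $R$-module concentrated in even degrees. It is a commutative $R$-algebra under the equivariant quantum product $\ast$. For $a \in H^2_\T(X;\Fp)$, the derivation $\partial_a$ is linear in the equivariant parameters and satisfies $\partial_a q^A = \langle a, A\rangle q^A$. Thus $\partial_a^p = \partial_a$. The operator $\nabla_a = t\partial_a + a\,\ast$ acts on $Q[t]$.

\subsection{$\T$-equivariant quantum Steenrod operations}
The operation $\Sigma_x$, for $x \in Q$, is defined in \cite[Sections 2--3]{Lee25}. It counts perturbed holomorphic maps $\mathbb{P}^1 \to X$ in families over cycles in $B(\Z/p \times \T)$. The input is placed at $0$ and the output at $\infty$, and the values at the $p$th roots of unity are constrained to a cycle dual to $x^{\otimes p} \in H^*_{\Z/p \times \T}(X^p)$.

The result is an $R[t,\theta]$-linear endomorphism of $Q[t,\theta]$ of degree $p|x|$, where $\theta$ and $t$ are the generators of $H^*(B\Z/p;\Fp)$ of degrees $1$ and $2$. We choose the sign of $t$ as in \cite{SW22}. By parity $\Sigma_x$ preserves $Q[t]$, so we drop $\theta$.

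\begin{thm}[\cite{SW22, Lee23, BL25}]\label{thm:formal}
The operations have the following properties.
\begin{enumerate}[label=(\roman*)]
\item The map $x \mapsto \Sigma_x$ is a unital ring homomorphism from $(Q,\ast)$ to $\mathrm{End}_{R[t]}(Q[t])$, and $\Sigma_{fx} = f^p\,\Sigma_x$ for $f \in \Lambda$.
\item $\Sigma_x(y) \equiv x^{\ast p} \ast y \pmod t$.
\item $\Sigma_x$ commutes with $\nabla_a$ for every $a \in H^2_\T(X;\Fp)$.
\end{enumerate}
\end{thm}

Without a torus action, the Cartan relation in (i) is \cite[Proposition 4.8]{SW22} and (iii) is \cite[Theorem 1.4]{SW22}. For the equivariant versions see \cite[Proposition 5.12, Theorem 5.14]{Lee23}, which treats (ii) and (iii) for a circle, and \cite[Section 3]{BL25}, which gives the algebra action and its properties for conical symplectic resolutions.

Define a ring homomorphism $\phi : R \to R[t]$ by
\[
\phi(f) = f^p \quad (f \in \Lambda), \qquad \phi(\lambda_i) = \lambda_i^p - t^{p-1}\lambda_i, \qquad \phi(h) = h^p - t^{p-1}h.
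\]
The next lemma is the usual Frobenius-linearity of power operations.

\begin{lem}\label{lem:semilinear}
For $f \in R$ and $x \in Q$, we have $\Sigma_{fx} = \phi(f)\,\Sigma_x$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:formal}(i), it suffices to show $\Sigma_c = \phi(c)\,\Sigma_1$ for $c \in \{\lambda_1,\dots,\lambda_r,h\}$. Write $c = c_1(L)$ for a line bundle $L$ on $B\T$. Then $c^{\otimes p}$ is the Euler class of $L^{\oplus p}$, with $\Z/p$ permuting the summands. This is the bundle $L \otimes \mathbb{C}[\Z/p]$, pulled back from $B(\Z/p \times \T)$. Take as incidence cycle the zero set of a generic section pulled back from there. The constraint at the roots of unity then does not involve the map. It only cuts the parameter cycle by the Euler class $\prod_{j \in \Fp}(c + jt) = \phi(c)$, and what remains is the count defining $\Sigma_1$.
\end{proof}

\subsection{Extension of scalars}\label{ssec:scalars}
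Set
\[
k = \Lambda \otimes_{\Fp} \Fp(\lambda), \qquad \widehat R = k[\![h]\!], \qquad \cO = k[\![h,t]\!], \qquad \fm = (h,t) \subset \cO,
\]
where these are ordinary, ungraded power series rings. Let $\widehat Q = Q \otimes_R \widehat R$ and $M = Q \otimes_R \cO$. Then $R[t] \subset \cO$ and $Q[t] \subset M$. The operators $\partial_a$, $\nabla_a$, $\Sigma_x$ extend to $M$, and it suffices to prove Theorem \ref{thm:main} there.

For $0 \ne f \in \Fp[\lambda]$, the element $\phi(f)$ is congruent to $f^p$ modulo $t$, so it is a unit of $\cO$. Also $h$ divides $\phi(h)$. Hence $\phi$ extends to a continuous homomorphism $\widehat R \to \cO$, and
\begin{equation}\label{eqn:phi}
\phi(f) \equiv f^p \pmod t, \qquad \partial_a \phi(f) = 0 \qquad (f \in \widehat R).
\end{equation}
By Lemma \ref{lem:semilinear}, the rule $\Sigma_{x \otimes f} = \phi(f)\Sigma_x$ defines a ring homomorphism $\widehat Q \to \mathrm{End}_\cO(M)$. By \eqref{eqn:phi} and the additivity of $p$th powers, parts (ii) and (iii) of Theorem \ref{thm:formal} hold for all $x \in \widehat Q$.

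\section{The equivariant quantum connection and $p$-curvature}\label{sec:pcurv}
This section contains the two computations needed for the proof. Neither involves Steenrod operations.

\subsection{The connection to first order}
The $\T$-fixed points of $X$ are indexed by the Weyl group $W$, and we write $x|_w$ for the restriction of a class $x$ to the point $w$. A character $\chi$ of $T$ gives a homogeneous line bundle, whose first Chern class $D_\chi \in H^2_\T(X;\Z)$ satisfies $D_\chi|_w = w\chi$. We identify each positive coroot $\alpha^\vee$ with its curve class in $H_2(X;\Z)$.

\begin{thm}[{\cite[Theorem 1.1, Section 1.3]{BMO11}}]\label{thm:BMO}
With complex coefficients, the equivariant quantum product of $X$ is the cup product modulo $h$, and for a class $b$ of degree $2$,
\begin{equation}\label{eqn:BMO}
b\,\ast \;=\; b \cup {} + h \sum_{\alpha > 0} \langle b, \alpha^\vee\rangle \frac{q^{\alpha^\vee}}{1 - q^{\alpha^\vee}}\,(s_\alpha - 1).
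\end{equation}
Here the reflections $s_\alpha$ act $\mathbb{C}[\lambda,h]$-linearly through the graded affine Hecke algebra. In particular,
\begin{equation}\label{eqn:hecke}
s_\alpha(D_\chi \cup x) \equiv D_{s_\alpha \chi} \cup s_\alpha(x) \pmod h.
\end{equation}
\end{thm}

For $b \in H^2_\T(X;\Fp)$ and $w \in W$, put
\[
g_b = \sum_{\alpha>0} \langle b,\alpha^\vee\rangle \sum_{n \ge 1} q^{n\alpha^\vee} \in \Lambda, \qquad \ell_w(b) = b|_w - h\,g_b \in R.
\]

\begin{lem}\label{lem:coordinates}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The map $x \mapsto (x|_w)_{w}$ is an isomorphism of modules $\widehat Q \to \prod_{W} \widehat R$. Modulo $h$ it is an isomorphism of rings.
\item For $u \neq w$ there is $a \in H^2_\T(X;\Fp)$ such that $a|_u - a|_w$ is a unit of $k$.
\item In the coordinates of (i), the matrix of $b\,\ast$ satisfies
\[
(b\,\ast)_{wu} \equiv 0 \pmod h \quad (u \ne w), \qquad (b\,\ast)_{ww} \equiv \ell_w(b) \pmod{h^2}.
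\]
\end{enumerate}
\end{lem}
\begin{proof}
The module $H^*_\T(X;\Z) = H^*_T(G/B;\Z)[h]$ is free on the Schubert classes. Their restrictions to the fixed points form a triangular matrix whose diagonal entries are products of roots. So restriction is an isomorphism over $\Z[\lambda,\Delta^{-1}][h]$, where $\Delta$ is the product of the positive roots. Since $\langle \alpha,\alpha^\vee\rangle = 2$, no root vanishes mod $p$, and $\Delta$ is a unit of $k$. This gives the isomorphism of modules in (i).

The quantum product is defined over $\Z$. In fixed point coordinates, each of its $q^A$-coefficients therefore has entries in $\Z[\lambda,\Delta^{-1}][h]$. The rest of (i), and (iii), concern the coefficients of $h^0$ and $h^1$ in these entries, so we may lift $b$ to an integral class and check them over $\mathbb{C}$. By Theorem \ref{thm:BMO}, we only need $(s_\alpha)_{ww} \equiv 0 \pmod h$. This holds because the $(w,w)$ entry of \eqref{eqn:hecke} for $\chi = \alpha$ reads $2\,(w\alpha)\,(s_\alpha)_{ww} \equiv 0$.

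For (ii), recall Minkowski's lemma that for odd $p$, a finite subgroup of $\mathrm{GL}_r(\Z)$ injects into $\mathrm{GL}_r(\Fp)$. Hence $u\chi - w\chi$ is nonzero mod $p$ for some character $\chi$, and we take $a = D_\chi$.
\end{proof}

\begin{exmp}
For $T^*\mathbb{P}^1$, let $b$ be the hyperplane class, with fixed point values $\pm\lambda$. Then $g_b = q/(1-q)$ and $b \ast b = \lambda^2 + h g_b (h - 2b)$. The two eigenvalues of $b\,\ast$ are $\pm\lambda - h g_b$ modulo $h^2$.
\end{exmp}

\subsection{$p$-curvature in rank one}
Fix $b \in H^2_\T(X;\Fp)$, and define an additive map $\psi : \cO \to \cO$ by
\[
\psi(\eta) = \eta^p - t^{p-1}\bigl(\eta - \partial_b^{p-1}\eta\bigr).
\]
It gives the $p$-curvature of a connection of rank one: as operators on $\cO$,
\begin{equation}\label{eqn:rank-one}
(t\partial_b + \eta)^p - t^{p-1}(t\partial_b + \eta) = \psi(\eta).
\end{equation}
This classical identity follows from Jacobson's formula \cite[V.7]{Jac62}, which says that $(x+y)^p = x^p + y^p + \sum_{i=1}^{p-1} c_i/i$, where $c_i$ is the coefficient of $z^{i-1}$ in $\mathrm{ad}(zx+y)^{p-1}(x)$. Indeed, for $x = \eta$ and $y = t\partial_b$ the last expression is $t^{p-1}\partial_b^{p-1}\eta$, and $y^p = t^{p-1}y$.

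\begin{lem}\label{lem:congruence}
Suppose that $\mu \in \widehat R$ and $\eta \in \cO$ are both congruent to $\ell_w(b)$ modulo $h^2$. Then $\phi(\mu) \equiv \psi(\eta) \pmod{\fm^{p+1}}$.
\end{lem}
\begin{proof}
We have $\phi(h^2\widehat R) \subset \fm^{2p}$ and $\psi(h^2\cO) \subset h^{2p}\cO + t^{p-1}h^2\cO$. Both lie in $\fm^{p+1}$, so it suffices to show that $\phi$ and $\psi$ agree on $\ell_w(b) = b|_w - hg_b$.

The term $c = b|_w$ is an $\Fp$-linear form in $\lambda$ and $h$, and both maps send it to $c^p - t^{p-1}c$. For the other term, write $m_\alpha = \langle b,\alpha^\vee\rangle \in \Fp$. By Fermat's little theorem,
\begin{equation}\label{eqn:geometric}
g_b - \partial_b^{p-1} g_b = \sum_{\alpha>0}\sum_{n\ge1} m_\alpha (1 - n^{p-1})\, q^{n\alpha^\vee} = \sum_{\alpha>0}\sum_{n\ge1} m_\alpha\, q^{pn\alpha^\vee} = g_b^p.
\end{equation}
Therefore $\psi(hg_b) = (h^p - t^{p-1}h)\,g_b^p = \phi(hg_b)$.
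\end{proof}

\section{Quantum Steenrod operations and $p$-curvature}\label{sec:proof}
We now diagonalize $\Sigma_b$ and the connection together, and then compare eigenvalues.

\subsection{Splitting into lines}
By Lemma \ref{lem:coordinates}(i), the ring $\widehat Q/h\widehat Q$ is $\prod_W k$. Since $\widehat Q$ is $h$-adically complete, the coordinate idempotents lift to orthogonal idempotents $e_w \in \widehat Q$ with $\sum_w e_w = 1$. These form an $\widehat R$-basis, because they do so modulo $h$. For $b \in H^2_\T(X;\Fp)$, write
\[
b = \sum_{w} \mu_w(b)\, e_w, \qquad \mu_w(b) \in \widehat R.
\]
Finally, put $v_w = \Sigma_{e_w}(1) \in M$.

\begin{prop}\label{prop:splitting}
The $v_w$ form an $\cO$-basis of $M$, and $\sum_w v_w = 1$. The line $\cO v_w$ is preserved by every $\nabla_a$, and $\Sigma_b$ acts on it by the scalar $\phi(\mu_w(b))$.
\end{prop}
\begin{proof}
We use Theorem \ref{thm:formal} as extended in Section \ref{ssec:scalars}. By (ii), $v_w \equiv e_w^{\ast p} = e_w \pmod t$, so the $v_w$ form a basis. By (i), their sum is $\Sigma_1(1) = 1$, and $\Sigma_{e_u}(v_w) = \Sigma_{e_u \ast e_w}(1) = \delta_{uw}v_w$. Thus $\Sigma_{e_w}$ is the projection onto $\cO v_w$, and (iii) shows that $\nabla_a$ preserves this line. The last claim follows from $\Sigma_b = \sum_w \phi(\mu_w(b))\,\Sigma_{e_w}$.
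\end{proof}

Fix $w$. Since $v_w|_w \equiv 1 \pmod \fm$, the line $\cO v_w$ has a unique generator $v$ with $v|_w = 1$. Define $\eta_w(a) \in \cO$ by $\nabla_a v = \eta_w(a)\,v$.

\begin{lem}\label{lem:first-order}
Both $\eta_w(b)$ and $\mu_w(b)$ are congruent to $\ell_w(b)$ modulo $h^2$.
\end{lem}
\begin{proof}
Restriction to fixed points commutes with $\partial_a$. Hence, by Lemma \ref{lem:coordinates}(iii), the $u$-coordinate of the equation $\nabla_a v = \eta_w(a)v$ gives
\[
\bigl(t\partial_a + a|_u - \eta_w(a)\bigr)(v|_u) \equiv 0 \pmod h.
\]
For $u = w$ this says $\eta_w(a) \equiv a|_w \pmod h$. For $u \ne w$, choose $a$ as in Lemma \ref{lem:coordinates}(ii). The operator $t\partial_a + (a|_u - a|_w)$ is injective on $\cO/h\cO = k[\![t]\!]$, since it multiplies the lowest nonzero coefficient of a series by a unit. So $v|_u \equiv 0 \pmod h$.

Now the $w$-coordinate of $\nabla_b v = \eta_w(b)v$, together with Lemma \ref{lem:coordinates}(iii), gives
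\[
\eta_w(b) = (b\,\ast)_{ww} + \sum_{u \ne w} (b\,\ast)_{wu}\; v|_u \equiv \ell_w(b) \pmod{h^2}.
\]
Modulo $t$, the operator $\nabla_b$ is $b\,\ast$ and $v$ is a unit multiple of $e_w$. Hence $\mu_w(b) = \eta_w(b)|_{t=0}$, which satisfies the same congruence.
\end{proof}

\subsection{Equality of the two operators}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:splitting} and \eqref{eqn:rank-one}, the operator $\Sigma_b - F_b$ acts on the line $\cO v_w$ by the scalar
\[
d_w = \phi(\mu_w(b)) - \psi(\eta_w(b)).
\]
By Lemmas \ref{lem:first-order} and \ref{lem:congruence}, $d_w \in \fm^{p+1}$. Therefore every fixed point coordinate of
\[
y = (\Sigma_b - F_b)(1) = \sum_w d_w v_w
\]
lies in $\fm^{p+1}$.

On the other hand, $y$ is an element of $Q[t]$ of cohomological degree $2p$. Each $y|_u$ is thus a homogeneous polynomial of degree $p$ in $\lambda, h, t$ over $\Lambda$, and involves only monomials $h^it^j$ with $i + j \le p$. Hence $y|_u = 0$ for all $u$, and $y = 0$ by Lemma \ref{lem:coordinates}(i). The $v_w$ are a basis of $M$, so every $d_w$ vanishes and $\Sigma_b = F_b$.
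\end{proof}

\begin{rem}
In \cite[Sections 3 and 5]{Lee25}, the operation is also described on localized cohomology by its matrix in the basis of stable envelopes. The proof applies equally if that description is taken as the definition. The stable envelopes form an $\cO$-basis of $M$, since their restriction matrix is triangular with units on the diagonal. They all have the same degree, so the entries of $\Sigma_b - F_b$ in this basis are polynomials of degree $p$. These entries lie in $\fm^{p+1}$ because the $d_w$ do, so they vanish.
\end{rem}

\begin{rem}
After Section \ref{sec:qst}, the geometry of $X$ enters only through Lemma \ref{lem:coordinates}. Moreover, the series $g_b$ may be allowed to depend on $w$, provided that it satisfies $g_b - \partial_b^{p-1}g_b = g_b^p$ as in \eqref{eqn:geometric}. The proof therefore applies to any conical symplectic resolution, and any odd prime, for which Section \ref{sec:qst} and this form of the lemma hold.
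\end{rem}

\end{document}
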